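\documentclass[11pt,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{remarks}[lemma]{Remarks}

\newcommand{\R}{\mathbf{R}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\tpi}{\widetilde\pi}
\newcommand{\cE}{\mathcal{E}_{\widetilde\pi}(V)}
\newcommand{\wto}{\rightharpoonup}
\newcommand{\eps}{\varepsilon}

\title{\bf Structural Compactness and Stability of Semi-Monotone Flows
by Convexification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Visintin's theorem on arbitrary perturbations of the semi-monotone flow
$D_tu+\alpha(u)\ni h$ has three conclusions: along a subsequence the solutions
converge, the representative functions $\Gamma$-converge to a limit without
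memory, and the limit of the solutions solves the limit flow. We give a short
argument, in which the duality pairing is treated as an extra coordinate and
the limit function is a stationary $\Gamma$-limit of convex hulls.

The first and third conclusions are proved as stated, under the original
hypotheses. The second is false as stated, even for a constant sequence of
operators. We prove a corrected form, in which the pairing converges locally
in time, and we justify each change by a counterexample.
\end{abstract}

\bigskip
\noindent{\bf Keywords:}
Fitzpatrick function, Semi-monotone operators,
Evolutionary $\Gamma$-convergence, Convexification, Long memory.

\bigskip
\noindent{\bf AMS Classification:} 35K90, 47H05, 49J45.

\section{Introduction}

\noindent
This note is concerned with the main result of \cite{V}, Theorem~8.2 of that
paper. We correct its statement and give an elementary proof.

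\bigskip
\noindent{\bf Structural compactness and stability.}
Consider a sequence of flows
\[
D_tu_n+\alpha_n(u_n)\ni h_n,\qquad u_n(0)=u_n^0,
\]
in a Hilbert triplet $V\subset H\subset V'$. The data converge, but the
semi-monotone operators $\alpha_n$ only satisfy uniform bounds. Let
$\pi(v,v^*)=\langle v^*,v\rangle$. Each $\alpha_n$ is {\it represented\/} by a
function $\varphi_n\ge\pi$ of Fitzpatrick type, in the sense that its graph is
the set $\{\varphi_n=\pi\}$. The theorem asserts that, along a subsequence:

(i) $u_n$ converges weakly to some $u$;

(ii) the weighted time integrals of $\varphi_n$ $\Gamma$-converge to those of
a representative function $\varphi$, in a {\it nonlinear weak topology\/}
$\tpi$;

(iii) $u$ solves the flow of the operator represented by $\varphi$.

\bigskip
\noindent{\bf What has to be corrected.}
We do not prove (ii) as printed, because it is false. The topology $\tpi$ adds
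to weak convergence a single scalar condition, the convergence of the integral
of $\pi$ over the whole time interval. Oscillations at distant times can
compensate each other in that integral. As a result the limit need not be an
integral functional (Proposition~\ref{prop.memory}).

Theorem~\ref{main} keeps the hypotheses of \cite{V}, the conclusions (i) and
(iii), the class to which $\varphi$ belongs, and the class of weights. It
changes (ii) in two respects. First, the pairing is integrated over every
subinterval, with the same weight as $\varphi_n$. Second, the finiteness of
the functionals and the boundedness of recovery sequences are asserted only
under quadratic bounds on $\varphi_n$. The proof in \cite{V} uses stronger
bounds of this kind, although they do not follow from its hypotheses. Without
such bounds both properties can fail (Proposition~\ref{prop.growth}). With
them, our $\varphi$ is the function of the printed statement whenever that
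statement holds.

\bigskip
\noindent{\bf The method.}
Write $m(w)=(w,\pi(w))$ for $w\in V\times V'$. Nonlinear weak convergence of
$w$ is ordinary weak convergence of $m(w)$. We therefore take the convex hull
$G_n$ of $\varphi_n-\pi$ in the variable $m(w)$, extract a $\Gamma$-limit $G$
in a separable metric space, and set
\[
\varphi=\pi+G\circ m .
\]
Time plays no role in this definition. For the time integrals, the lower bound
follows by averaging over short intervals, and the upper bound by realizing
convex combinations as fast oscillations.

\bigskip
\noindent{\bf Plan of work.}
Section~\ref{sec.setup} lists the hypotheses. In Section~\ref{sec.conv} we
construct $\varphi$ and prove the two bounds, and in Section~\ref{sec.main} we
deduce the theorem. Section~\ref{sec.counter} contains the counterexamples,
which are not needed for the proof.

\bigskip
\noindent{\bf A look at the literature.}
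The variational formulation of flows used here goes back to Brezis and Ekeland
\cite{BE}, Nayroles \cite{Na} and Fitzpatrick \cite{Fi}. The topology $\tpi$
and the functions $\varphi_n$ are due to Visintin \cite{V13}, \cite{V}. The
argument of \cite{V} develops a calculus of nonconvex representative
functions, carries it over to Bochner spaces, and derives two minimization
principles. It then invokes the $\Gamma\tpi$-compactness theorem of \cite{V13}
and the evolutionary compactness theorem of \cite{V17} (see also \cite{V15}),
which in turn rests on an integral representation theorem of Hiai. None of
these results is used below. We do borrow from \cite{V} the integration by
parts \eqref{parts}, which is applied there with $t=T$. Our comments refer to
the preprints of June 2017; we have not compared them with the later articles
\cite{V18}, \cite{V21}.

Our tools are classical. Realizing a convex hull by oscillations is the idea
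of Bogolyubov and Young, see \cite{ET}; weak $\Gamma$-limits of integral
functionals on Lebesgue spaces were studied by Marcellini and Sbordone
\cite{MS}. Treating a weakly convergent nonlinear quantity as an independent
variable is the device behind Ball's polyconvexity \cite{Ba}. The
contributions of this note are their use for the present problem, the
corrected statement, and the counterexamples.

\section{Semi-monotone flows and their representation}\label{sec.setup}

\noindent
In this section we fix the notation and recall the hypotheses and the
assertion of \cite[Theorem~8.2]{V}.

\bigskip
\noindent{\bf Functional set-up.}
Let $V\ne\{0\}$ and $H$ be real Hilbert spaces, with compact and dense
injections $V\subset H=H'\subset V'$. Compactness implies that $V$ is
separable. Let $\Lambda:V\to V'$ be the Riesz isometry, let $T>0$, and set
\begin{gather*}
X=V\times V',\qquad d\mu=(T-t)\,dt,\qquad \cX=L^2_\mu(0,T;X),\\
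\cV=\{v\in L^2(0,T;V):D_tv\in L^2(0,T;V')\}.
\end{gather*}
The space $\cV$ embeds continuously in $C^0([0,T];H)$ and compactly in
$L^2(0,T;H)$. For $v\in\cV$ the function $\|v\|_H^2$ is absolutely continuous,
with derivative $2\langle D_tv,v\rangle$. See \cite{Li}.

The topology $\tpi$ of $X$ is generated by the weak topology and by the
function $\pi$. The class $\cE$ consists of the $\tpi$-lower semicontinuous
functions $\varphi:X\to\R\cup\{+\infty\}$ such that $\varphi\ge\pi$. In $\cX$,
$\tpi$-convergence of $w_n$ to $w$ means that
\begin{equation}\label{global}
w_n\wto w\ \text{ in }\cX,\qquad
\int_0^T\pi(w_n)\,d\mu\to\int_0^T\pi(w)\,d\mu .
\end{equation}

Given a notion of convergence, we say that $F_n$ (sequentially)
$\Gamma$-converges to $F$ if $F(w)\le\liminf F_n(w_n)$ whenever $w_n\to w$,
and each $w$ is the limit of a {\it recovery sequence,\/} along which
$F_n(w_n)\to F(w)$.

\bigskip
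\noindent{\bf Operators and data.}
We assume that, for all $n$ and all $z,v\in V$,
\begin{equation}\label{H1}
\begin{split}
&b_n:V\to\mathcal P(V')\text{ and }\beta_{n,z}:V\to V'
\text{ are maximal monotone},\\
&z\mapsto\beta_{n,z}(v)\text{ is continuous from $V$ weak to $V'$ strong}.
\end{split}
\end{equation}
We set $\alpha_n(v)=b_n(v)+\beta_{n,v}(v)$ and assume that, with positive
constants independent of $n$,
\begin{equation}\label{H2}
\begin{split}
&0\in\alpha_n(0),\quad\text{and whenever }v^*\in\alpha_n(v)\\
&\langle v^*,v\rangle\ge C_1\|v\|_V^2-C_2,\qquad
\|v^*\|_{V'}\le C_3\|v\|_V+C_4 .
\end{split}
\end{equation}
The data are such that
\begin{equation}\label{H3}
u_n^0\to u^0\ \text{ in }H,\qquad h_n\to h\ \text{ in }L^2(0,T;V').
\end{equation}

By definition, $\varphi_n(v,v^*)$ is the value at $(v,v^*)$ of the Fitzpatrick
function of $b_n+\beta_{n,v}$. That is, $\varphi_n=\pi+J_n$, where
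\[
J_n(v,v^*)=\sup\big\{\langle v^*-x^*-\beta_{n,v}(x),\,x-v\rangle:
x\in V,\ x^*\in b_n(x)\big\}.
\]
We shall need the following properties:
\begin{equation}\label{Jn}
J_n:X\to[0,+\infty]\text{ is lower semicontinuous},\qquad
\{J_n=0\}=\operatorname{graph}\alpha_n .
\end{equation}
Indeed $J_n$ is a supremum of norm-continuous functions. The operator
$b_n+\beta_{n,v}$ is maximal monotone, being the sum of two maximal monotone
operators one of which is everywhere defined \cite{Ro}. Hence
$J_n(v,v^*)\le0$ if and only if $v^*\in b_n(v)+\beta_{n,v}(v)$, and in that
case the choice $x=v$ shows that $J_n(v,v^*)=0$.

\bigskip
\noindent{\bf The original assertion.}
A {\it weight\/} is a nonnegative function $\xi\in L^\infty(0,T)$. With the
convention $0\cdot\infty=0$, for $\varphi\in\cE$ and $w\in\cX$ we set
\[
\Psi_n^\xi(w)=\int_0^T\varphi_n(w)\,\xi\,d\mu,\qquad
\Psi^\xi(w)=\int_0^T\varphi(w)\,\xi\,d\mu .
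\]
Part (ii) of \cite[Theorem~8.2]{V} claims that, for some $\varphi\in\cE$ and
some subsequence,
\begin{equation}\label{printed}
\begin{split}
&\text{for every weight $\xi$, the functionals $\Psi_n^\xi,\Psi^\xi$
are finite on $\cX$,}\\
&\text{and $\Psi_n^\xi$ $\Gamma$-converges to $\Psi^\xi$
with respect to \eqref{global}.}
\end{split}
\end{equation}

\section{Evolutionary {\boldmath$\Gamma$}-compactness by convexification}
\label{sec.conv}

\noindent
In this section we construct the limit function and prove the two inequalities
of $\Gamma$-convergence. We only use that the $J_n$ are nonnegative Borel
functions which vanish at the origin.

\bigskip
\noindent{\bf Local convergence of the pairing.}
Let $Y=X\times\R$ and $m(w)=(w,\pi(w))\in Y$. Besides its Hilbert norm, we
equip $Y$ with the weaker norm
\[
|(v,v^*,s)|_0=\|v\|_H+\|\Lambda^{-1}v^*\|_H+|s| .
\]
Since $V\subset H$ is compact, weakly convergent sequences of $Y$ converge in
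this norm. For a weight $\xi$ and $w_n,w\in\cX$, we write
$w_n\xrightarrow{\xi}w$ if
\begin{equation}\label{local}
\Big|\int_0^t[m(w_n)-m(w)]\,\xi\,d\mu\Big|_0\to0
\end{equation}
for all $t\in[0,T]$. When $w_n\wto w$ in $\cX$, \eqref{local} reduces to
\begin{equation}\label{localpi}
\int_0^t\pi(w_n)\,\xi\,d\mu\to\int_0^t\pi(w)\,\xi\,d\mu .
\end{equation}
The condition in \eqref{global} is the case $t=T$, $\xi=1$.

\bigskip
\noindent{\bf The limit function.}
Define the convex functions $G_n:Y\to[0,+\infty]$ by
\begin{equation}\label{Gn}
G_n(y)=\inf\Big\{\sum_i\theta_iJ_n(a_i):\
\sum_i\theta_i\,m(a_i)=y\Big\},
\end{equation}
where the sums are finite, $a_i\in X$, $\theta_i>0$ and $\sum_i\theta_i=1$.

On a separable metric space, every sequence of extended-real functions has a
$\Gamma$-convergent subsequence, and the limit is lower semicontinuous
\cite[Theorem~8.5, Propositions~6.8 and 8.1]{DM}. We pass once and for all to
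a subsequence such that
\begin{equation}\label{G}
G_n\ \text{ $\Gamma$-converges to }\ G\ \text{ in }(Y,|\cdot|_0),
\end{equation}
and we set
\begin{equation}\label{phi}
J=G\circ m,\qquad \varphi=\pi+J .
\end{equation}

The function $G$ is nonnegative. It is convex, as one sees by taking convex
combinations of recovery sequences. Being lower semicontinuous for
$|\cdot|_0$, it is so for the Hilbert norm, and then, by convexity, for the
weak topology. As $m$ is continuous from $(X,\tpi)$ to $Y$ weak, we conclude
that $\varphi\in\cE$. Moreover $G_n\circ m\le J_n$, so that
\begin{equation}\label{pointwise}
J\le\liminf_{n\to\infty}J_n\ \text{ on }X;\qquad
\text{in particular }\ J(0)=G(0)=0 .
\end{equation}

\medskip
\noindent{\bf Lower and upper bounds.}

\begin{lemma}\label{lower}
Let $\xi$ be a weight and $w_n,w\in\cX$. If \eqref{local} holds for all $t$ in
a dense subset $D$ of $[0,T]$, then
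\[
\int_0^TJ(w)\,\xi\,d\mu\le\liminf_{n\to\infty}\int_0^TJ_n(w_n)\,\xi\,d\mu .
\]
\end{lemma}

\noindent{\bf Proof.}
Put $d\nu=\xi\,d\mu$. Let $I$ be an interval with endpoints in $D$ and
$\nu(I)>0$, and denote by $f_I$ the $\nu$-mean of a function $f$ over $I$. The
mean of an integrable function lies in the closed convex hull of its values.
Applying this to $(m(w_n),J_n(w_n))$, we find $y_n\in Y$ such that
\[
|y_n-m(w_n)_I|_0\le1/n,\qquad G_n(y_n)\le J_n(w_n)_I+1/n .
\]
(If $J_n(w_n)_I=+\infty$, take $y_n=m(w_n)_I$.) By \eqref{local} at the
endpoints of $I$, $|y_n-m(w)_I|_0\to0$. Thus \eqref{G} yields
\begin{equation}\label{jensen}
\nu(I)\,G\big(m(w)_I\big)\le\liminf_{n\to\infty}\int_IJ_n(w_n)\,d\nu .
\end{equation}

For each $k$, choose points $t_0<\dots<t_N$ of $D$ that cut $[0,T]$ into
pieces shorter than $1/k$. Let $y^k=m(w)_I$ on each $I={}]t_{j-1},t_j]$ with
$\nu(I)>0$, and $y^k=0$ elsewhere. Summing \eqref{jensen} over these
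intervals, we get
\[
\int_0^TG(y^k)\,d\nu\le\liminf_{n\to\infty}\int_0^TJ_n(w_n)\,d\nu .
\]
By Lebesgue's differentiation theorem, $y^k\to m(w)$ in $Y$, $\nu$-a.e. Since
$G$ is nonnegative and lower semicontinuous, Fatou's lemma completes the
proof.
\hfill$\Box$

\begin{lemma}\label{upper}
Let $\xi$ be a weight and $w\in\cX$. There is a sequence $\{w_n\}$ in $\cX$
such that, for both $\eta=\xi$ and $\eta=1$,
\[
w_n\xrightarrow{\eta}w,\qquad
\limsup_{n\to\infty}\int_0^TJ_n(w_n)\,\eta\,d\mu\le\int_0^TJ(w)\,\eta\,d\mu .
\]
\end{lemma}

\noindent{\bf Proof.}
We shall obtain the convergence in the stronger form $d(w_n,w)\to0$, where
\[
d(w',w)=\max_{\eta\in\{\xi,1\}}\ \max_{0\le t\le T}
\Big|\int_0^t[m(w')-m(w)]\,\eta\,d\mu\Big|_0 .
\]

(i) Let first $w=\sum_ja_j1_{A_j}$, for a finite measurable partition
$\{A_j\}$ of $]0,T[$. A convex combination is the mean of a step function. So
by \eqref{Gn} and \eqref{G} there are $1$-periodic step functions
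$p_{n,j}:\R\to X$ such that
\[
\Big|\int_0^1m(p_{n,j})\,ds-m(a_j)\Big|_0\to0,\qquad
\limsup_{n\to\infty}\int_0^1J_n(p_{n,j})\,ds\le J(a_j).
\]
(If $J(a_j)=+\infty$, take $p_{n,j}\equiv a_j$.) For any $1$-periodic step
function $f$ and any $\rho\in L^1(0,T)$, the Riemann--Lebesgue lemma gives
\[
\int_0^tf(ks)\rho(s)\,ds\to\int_0^1f\,ds\int_0^t\rho\,ds
\qquad\text{as }k\to\infty,\text{ uniformly in }t\in[0,T].
\]
For each large $n$ we apply this with $\rho(s)=1_{A_j}(s)\eta(s)(T-s)$ to
$f=m(p_{n,j})$ and, if $J(a_j)<+\infty$, to $f=J_n(p_{n,j})$. We choose
$k=k_n$ so that these finitely many errors are at most $1/n$. Then
\[
w_n(t)=\sum_jp_{n,j}(k_nt)\,1_{A_j}(t)
\]
has the required properties. Here an index with $J(a_j)=+\infty$ either
contributes zero to both sides of the inequality or makes its right side
infinite.

(ii) Let now $w\in\cX$. For each $k$, partition $X$ into Borel sets
$B_1,B_2,\dots$ of diameter at most $1/k$, and pick $a_j\in B_j$ with
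$J(a_j)\le\inf_{B_j}J+1/k$. Set $w^k(t)=a_j$ if $w(t)\in B_j$ with $j\le N_k$,
and $w^k(t)=0$ otherwise. As $J(0)=0$, we have
\[
J(w^k)\le J(w)+1/k .
\]
If the $N_k$ are large enough, then $w^k\to w$ in $\cX$. Hence
$m(w^k)\to m(w)$ in $L^1_\mu(0,T;Y)$, and $d(w^k,w)\to0$.

Step (i) provides sequences $\{w^k_n\}_n$ and indices $n_1<n_2<\dots$ such
that, for $n\ge n_k$ and both choices of $\eta$,
\[
d(w_n^k,w^k)\le\frac1k,\qquad
\int_0^TJ_n(w_n^k)\,\eta\,d\mu\le\int_0^TJ(w^k)\,\eta\,d\mu+\frac1k .
\]
It suffices to take $w_n=w_n^k$ for $n_k\le n<n_{k+1}$.
\hfill$\Box$

\section{Structural properties of the flows}\label{sec.main}

\noindent
In this section we prove the corrected form of \cite[Theorem~8.2]{V}.

\begin{theorem}[Structural compactness and stability]\label{main}
Assume \eqref{H1}--\eqref{H3}, and let $u_n\in\cV$ satisfy
\[
D_tu_n+\alpha_n(u_n)\ni h_n\ \text{ a.e.\ in }]0,T[,\qquad u_n(0)=u_n^0 .
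\]
Then there exist $u\in\cV$ and $\varphi\in\cE$ such that, along a subsequence:

(i) $u_n\wto u$ in $\cV$.

(ii) For every weight $\xi$, $\Psi_n^\xi$ $\Gamma$-converges to $\Psi^\xi$ in
$\cX$ with respect to the convergence $\xrightarrow{\xi}$.

(iii) If $\alpha$ is the operator represented by $\varphi$, then
\[
D_tu+\alpha(u)\ni h\ \text{ a.e.\ in }]0,T[,\qquad u(0)=u^0 .
\]

(iv) Suppose in addition that, for some $c,C>0$, all $n$ and all $a\in X$,
\begin{equation}\label{B}
c\|a\|_X^2\le\pi(a)+C(1+J_n(a)),\qquad J_n(a)\le C(1+\|a\|_X^2).
\end{equation}
Then $\varphi_n(w),\varphi(w)\in L^1_\mu(0,T)$ for all $w\in\cX$, and the
recovery sequences in (ii) can be chosen to satisfy \eqref{global} as well.
Thus \eqref{printed} holds once \eqref{global} is supplemented with
\eqref{localpi} for all $t$.
\end{theorem}

\noindent{\bf Proof.}
Let $\varphi$ be given by \eqref{G} and \eqref{phi}.

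(i) Testing the inclusion with $u_n$ and using \eqref{H2}, we get
\[
C_1\int_0^T\|u_n\|_V^2\,dt\le\frac12\|u_n^0\|_H^2+C_2T
+\int_0^T\|h_n\|_{V'}\|u_n\|_V\,dt .
\]
So $\{u_n\}$ is bounded in $L^2(0,T;V)$. By the growth condition in
\eqref{H2}, $\{D_tu_n\}$ is then bounded in $L^2(0,T;V')$. Along a further
subsequence, $u_n\wto u$ in $\cV$, $u_n\to u$ in $L^2(0,T;H)$, and
$u_n(t)\to u(t)$ in $H$ for a.e.\ $t$. Moreover $u_n(0)\wto u(0)$ in $H$,
whence $u(0)=u^0$.

(ii) If $w_n\xrightarrow{\xi}w$, then \eqref{localpi} holds with $t=T$. Since
$\varphi_n=\pi+J_n$ and $\varphi=\pi+J$, the claim follows from
Lemmas~\ref{lower} and \ref{upper}.

(iii) Set $w_n=(u_n,h_n-D_tu_n)$ and $w=(u,h-D_tu)$. Then $w_n\wto w$ in
$\cX$, and $J_n(w_n)=0$ a.e.\ by \eqref{Jn}. An integration by parts gives
\begin{equation}\label{parts}
\begin{split}
\int_0^t\pi(w_n)\,d\mu={}&\int_0^t\langle h_n,u_n\rangle\,d\mu
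+\frac T2\|u_n^0\|_H^2\\
&-\frac{T-t}2\|u_n(t)\|_H^2-\frac12\int_0^t\|u_n\|_H^2\,ds ,
\end{split}
\end{equation}
and the same identity holds without the index $n$. For a.e.\ $t$, each term on
the right converges to its counterpart. Hence \eqref{local} holds with $\xi=1$
for a.e.\ $t$, and Lemma~\ref{lower} yields $\int_0^TJ(w)\,d\mu=0$. Therefore
$\varphi(w)=\pi(w)$ a.e., that is, $h-D_tu\in\alpha(u)$ a.e.

(iv) By \eqref{pointwise}, $J$ inherits the second bound in \eqref{B}. This
gives the integrability. For the sequence of Lemma~\ref{upper} we have
\[
c\,\|w_n\|_{\cX}^2\le\int_0^T\big[\pi(w_n)+C(1+J_n(w_n))\big]\,d\mu ,
\]
and the right side is bounded, by that lemma with $\eta=1$. Since
$w_n\xrightarrow{1}w$, any weak limit $w'$ of a subsequence satisfies
$\int_0^tw'\,d\mu=\int_0^tw\,d\mu$ for all $t$, so that $w'=w$. Thus
\eqref{global} holds.
\hfill$\Box$

\begin{remarks}\rm
(i) The function $\varphi$ does not depend on time, on the weight, on the
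data, or on the choice of the solutions $u_n$.

(ii) Under \eqref{B}, $\varphi$ is the only candidate for the original
assertion. Suppose that \eqref{printed} holds with a function
$\widehat\varphi$ along a subsequence that satisfies \eqref{G}, and take
$\xi=1$ and $w\equiv a\in X$. The recovery sequence of part (iv) gives
$\widehat\varphi(a)\le\varphi(a)$. Inequality \eqref{jensen} with
$I={}]0,T[$, applied to a recovery sequence for $\widehat\varphi$, gives
$\varphi(a)\le\widehat\varphi(a)$.

(iii) The proof in \cite{V} applies Theorem~7.4 of that paper, which requires
$c\|a\|_X^2\le\varphi_n(a)\le C(1+\|a\|_X^2)$. These bounds imply \eqref{B}.
The next statement gives a sufficient condition in terms of the operators. It
follows from \eqref{H2} when $\beta_{n,z}$ does not depend on $z$.
\hfill$\Box$
\end{remarks}

\begin{proposition}\label{frozen}
Assume \eqref{H1}, and that for some $c,C>0$
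\[
\langle x^*,x\rangle\ge c\|x\|_V^2-C,\qquad
\|x^*\|_{V'}\le C(1+\|x\|_V+\|z\|_V)
\]
for all $n$, all $x,z\in V$ and all $x^*\in b_n(x)+\beta_{n,z}(x)$. Then
\eqref{B} holds, with other constants.
\end{proposition}

\noindent{\bf Proof.}
Let $a=(v,v^*)$ and $B=b_n+\beta_{n,v}$. We omit the subscripts of the norms,
and $C$ may change from line to line. For $x^*\in B(x)$,
\[
\langle v^*-x^*,x-v\rangle\le C\|a\|\,\|x\|-c\|x\|^2+C(1+\|a\|^2),
\]
and maximizing over $x$ gives the second bound in \eqref{B}.

As $B$ is maximal monotone, $B+\Lambda$ is onto by Minty's theorem. Choose
$x^*\in B(x)$ with $x^*+\Lambda x=v^*+\Lambda v$, and put
$\delta=\|x-v\|=\|x^*-v^*\|$. Then
$\delta^2=\langle v^*-x^*,x-v\rangle\le J_n(a)$ and
$\|x^*\|+\|a\|\le C(1+\|x\|+\delta)$. Hence, for some $c'>0$,
\begin{align*}
\pi(a)&\ge\langle x^*,x\rangle-\delta(\|x\|+\|x^*\|)-\delta^2\\
&\ge\frac c2\|x\|^2-C(1+\delta^2)\ge c'\|a\|^2-C(1+J_n(a)).
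\end{align*}
This is the first bound in \eqref{B}.
\hfill$\Box$

\section{Counterexamples to the original assertion}\label{sec.counter}

\noindent
In this section we show why \eqref{printed} had to be modified. In all the
examples one may take $h_n=0$, $u_n^0=0$ and $u_n=0$.

\bigskip
\noindent{\bf Onset of long memory.}

\begin{proposition}\label{prop.memory}
For any $V$ and $H$ as above, there is a constant sequence of operators that
satisfies \eqref{H1}, \eqref{H2} and \eqref{B}, and for which no
$\varphi\ge\pi$ makes $\Psi^1$ the $\Gamma$-limit of $\Psi_n^1$ with respect
to \eqref{global}. Thus \eqref{printed} fails along every subsequence, already
for $\xi=1$.
\end{proposition}

\noindent{\bf Proof.}
Fix a unit vector $e\in V$, and set
\[
g(r)=2(1-|r-1|)^+,\qquad b_n=0,\qquad
\beta_{n,z}(v)=\Lambda v+g\big((z,e)_V\big)\Lambda e .
\]
The operator $A=\alpha_n$ does not depend on $n$. Since $rg(r)\ge0$ and
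$|g(r)|\le2|r|$,
\begin{equation}\label{A}
\langle A(v),v\rangle\ge\|v\|_V^2,\qquad\|A(v)\|_{V'}\le3\|v\|_V .
\end{equation}
So \eqref{H1} and \eqref{H2} hold. As $g$ is bounded,
Proposition~\ref{frozen} gives \eqref{B}. Furthermore
\[
J_n(v,v^*)=\sup_{x\in V}\langle v^*-A(v)-\Lambda(x-v),x-v\rangle
=\tfrac14\|v^*-A(v)\|_{V'}^2 .
\]

Write $[r,s]$ for the point $(re,s\Lambda e)$ of $X$, so that $\pi([r,s])=rs$.
The graph of $A$ contains $[1,3]$, $[2,2]$ and $[-1,-1]$. Averaging two of
these points gives the following values:
\[
\begin{array}{c|c|c|c}
\text{points}&\text{midpoint}&\text{mean of }\pi&\pi\text{ at the midpoint}\\
\hline
{[1,3],\ [2,2]}&[3/2,5/2]&7/2&15/4\\
{[1,3],\ [-1,-1]}&[0,1]&2&0
\end{array}
\]
Choose $\tau$ with $\mu(]0,\tau[)=8\mu(]\tau,T[)$. Let $w_n$ alternate, on
intervals of length $1/n$, between the points of the first row in $]0,\tau[$
and between those of the second row in $]\tau,T[$. Then $w_n\wto w$, where
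$w=[3/2,5/2]$ in $]0,\tau[$ and $w=[0,1]$ in $]\tau,T[$. The defects $-1/4$
and $2$ of the pairing cancel by the choice of $\tau$, so \eqref{global}
holds.

Suppose that $\Psi_n^1$ $\Gamma$-converges to $\Psi^1$, with $\varphi\ge\pi$.
Since $J_n(w_n)=0$, the lower bound gives
$\int_0^T[\varphi(w)-\pi(w)]\,d\mu\le0$. Hence $\varphi([0,1])=0$.

Let now $(v_n,v_n^*)$ be a recovery sequence for the constant function
$[0,1]$. It is bounded in $\cX$, and both
$\int_0^T\langle v_n^*,v_n\rangle\,d\mu$ and $\Psi^1_n(v_n,v_n^*)$ tend to
zero. Therefore $v_n^*-A(v_n)\to0$ in $L^2_\mu(0,T;V')$, and then
$\int_0^T\langle A(v_n),v_n\rangle\,d\mu\to0$. By \eqref{A}, $v_n\to0$ and
$A(v_n)\to0$ strongly. Thus $v_n^*\to0$, which contradicts
$v_n^*\wto\Lambda e$.
\hfill$\Box$

\begin{remarks}\rm
(i) The last paragraph also applies to the function $w1_{]\tau,T[}$. A
$\Gamma$-limit must therefore exceed $\int_0^T\pi\,d\mu$ at that function,
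whereas it equals $\int_0^T\pi\,d\mu$ at $w$. So it cannot be additive on
functions with disjoint supports. This additivity is asserted in step (iv) of
the proof of \cite[Theorem~3.2]{V17}, on which \cite{V} relies.

(ii) The weight cannot be omitted from \eqref{localpi}. In the same example,
let $K\subset{}]0,T[$ be compact and nowhere dense, with $\mu(K)>0$, and let
$\xi=1_K$ and $w=[3/2,5/2]\,1_K$. Divide $]0,T[$ into $n$ equal intervals $I$.
Let $w_n$ take the values $[1,3]$ and $[2,2]$ on two halves (with respect to
$\mu$) of $I\cap K$, and the values $\pm[r_I,r_I]$ on two halves of
$I\setminus K$, where $r_I^2\,\mu(I\setminus K)=\mu(I\cap K)/4$. Then
\[
\int_Im(w_n)\,d\mu=\int_Im(w)\,d\mu,\qquad
\int_I\|w_n\|_X^2\,d\mu\le C\mu(I).
\]
Hence $w_n\wto w$ and $w_n\xrightarrow{1}w$. Nevertheless
$\Psi_n^\xi(w_n)=\frac72\mu(K)<\frac{15}4\mu(K)\le\Psi^\xi(w)$ for any
$\varphi\ge\pi$.
\hfill$\Box$
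\end{remarks}

\noindent{\bf The role of the quadratic bounds.}
Part (iv) of Theorem~\ref{main} is false without \eqref{B}, for any choice of
the limit function.

\begin{proposition}\label{prop.growth}
For $V=H=\R^2$ there is a sequence that satisfies \eqref{H1} and \eqref{H2}
and has the following properties.

(i) Each $\varphi_n$ takes the value $+\infty$.

(ii) Let $\varphi\in\cE$ be such that, along some subsequence,
$\Psi^1(w)\le\liminf\Psi_n^1(w_n)$ whenever $w_n\wto w$ and
$w_n\xrightarrow{1}w$. Then some constant function has no recovery sequence
that satisfies \eqref{global}.
\end{proposition}

\noindent{\bf Proof.}
(i) Let $b_n=0$ and $\beta_{n,z}(v)=z+k_n(z)(v-z)$, where
$k_n(z)=n(1-n|z|)^+$. Then $\alpha_n$ is the identity, and
\[
J_n(0,q)=\frac{|q|^2}{4n},\qquad
J_n(v,v+q)=+\infty\quad\text{if }|v|\ge1/n\text{ and }q\ne0 .
\]

(ii) Let $e_1,e_2$ be the canonical basis and
$a_\theta=((1-\theta)e_1,e_1+e_2)$. For $0<\theta<1$,
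\[
m(a_\theta)=(1-\theta)\,m(e_1,e_1)+\theta\,m(0,e_1+e_2/\theta).
\]
Oscillating between these two points in the proportions $1-\theta$ and
$\theta$, we get $\varphi(a_\theta)\le\pi(a_\theta)$. By lower semicontinuity,
$\varphi(a_0)\le\pi(a_0)=1$.

Suppose that $(v_n,v_n+q_n)$ is a recovery sequence for the constant $a_0$
that satisfies \eqref{global}. Its energy is finite for large $n$, so $q_n=0$
a.e.\ outside $E_n=\{|v_n|<1/n\}$. As $\{q_n\}$ is bounded in $L^2_\mu$, it
follows that $\int_0^Tv_n\cdot q_n\,d\mu\to0$. By \eqref{global},
$v_n\wto e_1$ and $\int_0^T|v_n|^2\,d\mu\to\int_0^T|e_1|^2\,d\mu$, so
$v_n\to e_1$ strongly. Hence $\mu(E_n)\to0$ and $\int_0^Tq_n\,d\mu\to0$. This
contradicts $q_n\wto e_2$.
\hfill$\Box$

\end{document}
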